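\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gz}{\mathfrak{g}_{0}}
\newcommand{\tz}{\mathfrak{t}_{0}}
\newcommand{\kz}{\mathfrak{k}_{0}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\subs}{\mathfrak{s}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{Span}_{\com}}
\newcommand{\norm}[1]{\lVert #1\rVert}
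\newcommand{\fnorm}[1]{\lVert #1\rVert_{F}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Commutator bounds and the Casimir operator]{The B\"ottcher--Wenzel inequality for complex simple Lie algebras: a short proof by the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B20; Secondary 15A45, 53C35}
\keywords{B\"ottcher--Wenzel inequality, Casimir operator, dual Coxeter number, complex sectional curvature}

\begin{abstract}
A short proof is given of Fox's sharp bound $\norm{[x,y]}^{2}\leq(\hv)^{-1}\norm{x}^{2}\norm{y}^{2}$ on a complex simple Lie algebra with dual Coxeter number $\hv$, and of the description of all pairs attaining it. Evaluating the Casimir operator on two symmetric tensors yields two linear inequalities, and the bound is a weighted sum of these. The same inequalities reduce the equality case to pairs in the compact real form. The argument also shows that on an irreducible symmetric space of a compact simple Lie group the complex and the real sectional curvatures have the same maximum, which answers a question of Fox.
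\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The B\"ottcher--Wenzel inequality \cite{BW} states that $\fnorm{[X,Y]}^{2}\leq 2\fnorm{X}^{2}\fnorm{Y}^{2}$ for complex square matrices, where $\fnorm{X}^{2}=\tr XX^{\dagger}$. Its equality case is due to Cheng--Vong--Wenzel \cite{CVW}, and references to its several proofs can be found in \cite{Lu}. Recently Fox \cite{Fox} showed that it is the type $A$ case of a theorem valid for every complex simple Lie algebra. The purpose of this paper is to give a simpler proof of that theorem.

Fix a complex simple Lie algebra $\g$ and a compact real form $\gz$. Denote by $B$ the Killing form of $\g$, by $\hv$ its dual Coxeter number, and by $\tau$ the conjugation of $\g$ with respect to $\gz$. Give $\g$ the Hermitian inner product and norm
\begin{align*}
H(x,y):=-B(x,\tau y),\qquad \norm{x}^{2}:=H(x,x).
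\end{align*}
The conventions for $\hv$ and for the Dynkin index are given in Section \ref{sec:prelim}.

\begin{theorem}[{Fox \cite[Theorem 1.1]{Fox}}]\label{thm:A}
Any $x,y\in\g$ satisfy
\begin{align}\label{eq:main}
\norm{[x,y]}^{2}\leq\frac{1}{\hv}\norm{x}^{2}\norm{y}^{2},
\end{align}
and $1/\hv$ cannot be replaced by a smaller number. Nonzero $x$ and $y$ give equality exactly when they are $H$-orthogonal and belong to a common $\tau$-stable subalgebra $\subs\simeq\sll(2,\com)$ of Dynkin index $1$.
\end{theorem}

The proof in \cite{Fox} is variational. A triple maximizing the Cartan $3$-form is rescaled to a twisted idempotent of the Nahm algebra on $\g^{3}$, and the Hessian there is computed and bounded on both sides. A rigidity argument then shows that the triple spans a copy of $\sll(2,\com)$, and a lower bound for Dynkin indices gives the constant.

None of these steps is needed here. They are replaced by the inequality
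\begin{align}\label{eq:key}
2\norm{[x,y]}^{2}-\norm{[x,\tau y]}^{2}\leq\frac{1}{\hv}\Big(\norm{x}^{2}\norm{y}^{2}+|B(x,y)|^{2}\Big),\qquad x,y\in\g,
\end{align}
which results from evaluating the Casimir operator of $\g\otimes\g$ on $x\otimes\tau y+\tau y\otimes x$. Every complex $2$-plane has an orthonormal basis $x,y$ with $B(x,y)=0$. For this basis \eqref{eq:key} says that $P=\hv\norm{[x,y]}^{2}$ and $P'=\hv\norm{[x,\tau y]}^{2}$ satisfy $2P-P'\leq1$ and $2P'-P\leq1$. Hence $P\leq1$, which gives \eqref{eq:main}. If $P=1$, then also $P'=1$, so equality passes to the real and imaginary parts of $x$ and $y$, for which it can be read off from the root decomposition.

The same reasoning settles a question left open in \cite[Section 5.4]{Fox}.

\begin{theorem}\label{thm:B}
Let $U/K$ be an irreducible symmetric space of a compact simple Lie group $U$, with the metric given by $-B$. Its complex sectional curvature and its sectional curvature have the same maximum, namely the greatest squared length of a weight of the complexified isotropy representation.
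\end{theorem}

The ingredients have precedents. That the Casimir operator on the tensor square of an irreducible module is largest on the Cartan component is the fact behind the quadratic equations of Kostant and Lichtenstein for a highest weight orbit \cite{Lichtenstein}. The choice of basis is the Autonne--Takagi factorization \cite[Section 4.4]{HJ}. Proofs for matrices such as \cite{Lu} similarly use a two-dimensional freedom to remove one unwanted term. The case of pairs in $\gz$ is classical; see \cite[Chapter VII, Section 11]{Helgason}, \cite{Tasaki}, and \cite[Corollary 3.4]{Fox}.

The earlier work closest in method comes from Riemannian geometry. On symmetric tensors, the operator $\Omega$ of Section \ref{sec:proof} is a multiple of the curvature operator of the second kind of a bi-invariant metric. Li--Petersen \cite{LP} compute the spectrum of that operator on compact irreducible symmetric spaces by means of Casimir operators. Li \cite[Proposition 4.1(5)]{Li}, following work of Cao--Gursky--Tran \cite{CGT}, showed that its nonnegativity on trace-free tensors implies nonnegative complex sectional curvature. The passage below from the bound on $\Omega$ to \eqref{eq:main} is a form of Li's implication, applied to the difference between a tensor of constant curvature and the curvature tensor of the group. What is added here is the observation that these ideas yield the commutator bound, its direct derivation through \eqref{eq:key}, and the treatment of the equality case. No result of these papers or of \cite{Fox} is assumed.

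Section \ref{sec:prelim} lists the textbook facts that are used and treats two elementary special cases. Section \ref{sec:proof} proves \eqref{eq:key} and Theorem \ref{thm:A}. Section \ref{sec:applications} deduces the versions of Theorem \ref{thm:A} for the Cartan $3$-form and for representations, and proves Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

The conjugation $\tau$ preserves brackets and norms, and $\ad(u)$ is skew-Hermitian for $u\in\gz$. Choose a maximal abelian subalgebra $\tz\subset\gz$ and a system of positive roots for $\h:=\tz\otimes\com$. Let $\theta$ be the highest root and $\delta$ half the sum of the positive roots. Weights are imaginary on $\tz$, and the inner product induced on them by $B$ is $\ip{\mu,\nu}:=-\sum_{j}\mu(t_{j})\nu(t_{j})$, where $\{t_{j}\}$ is an orthonormal basis of $\tz$. Let $\{u_{k}\}$ be an orthonormal basis of $\gz$. The following facts can be found in \cite[Chapters II, IV, and V]{Knapp}.

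\begin{enumerate}[label=(R\arabic*), ref=(R\arabic*)]
\item\label{R1} The root decomposition $\g=\h\oplus\bigoplus_{\alpha}\g_{\alpha}$ is $H$-orthogonal, $\dim\g_{\alpha}=1$, and $\tau\g_{\alpha}=\g_{-\alpha}$. The root $\theta$ is long, and the only roots proportional to a root $\alpha$ are $\pm\alpha$.
\item\label{R2} For a root $\alpha$, the space $\subs_{\alpha}:=\g_{\alpha}\oplus\com\alpha^{\vee}\oplus\g_{-\alpha}$ is a $\tau$-stable subalgebra. It is isomorphic to $\sll(2,\com)$ by a map sending the coroot $\alpha^{\vee}$ to $\operatorname{diag}(1,-1)$, and $B(\alpha^{\vee},\alpha^{\vee})=4/\ip{\alpha,\alpha}$.
\item\label{R3} Finite-dimensional modules are completely reducible. The highest weight $\lambda$ of an irreducible one is dominant, as is $\delta$, and its other weights are obtained from $\lambda$ by subtracting sums of positive roots. The Casimir element $-\sum_{k}u_{k}^{2}$ acts on it by the scalar $c(\lambda):=\ip{\lambda,\lambda+2\delta}$.
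\end{enumerate}

The dual Coxeter number is characterized by the property that long roots have squared length $2$ with respect to $B/(2\hv)$, that is, by
\begin{align}\label{eq:hv}
\ip{\theta,\theta}=\frac{1}{\hv}.
\end{align}
A subalgebra $\subs\simeq\sll(2,\com)$ has \emph{Dynkin index} $j$ if the restriction of $B/(2\hv)$ to $\subs$ corresponds to the form $j\tr XY$ on $\sll(2,\com)$. By \ref{R2} and \eqref{eq:hv}, $\subs_{\alpha}$ has index $1$ when $\alpha$ is long.

The next two lemmas are known (compare \cite[Lemma 2.4 and Corollary 3.4]{Fox}). They are needed only for optimality and for the equality case. For $v\in\g$ put
\begin{align*}
E(v):=\big\{w\in\g:\ \hv\norm{[v,w]}^{2}=\norm{v}^{2}\norm{w}^{2}\big\}.
\end{align*}
Directly from this definition,
\begin{align}\label{eq:Esym}
w\in E(v)\iff v\in E(w)\iff\tau w\in E(\tau v).
\end{align}

\begin{lemma}\label{lem:sl2}
If $x$ and $y$ are $H$-orthogonal elements of a $\tau$-stable subalgebra $\subs\simeq\sll(2,\com)$ of Dynkin index $1$, then $y\in E(x)$.
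\end{lemma}

\begin{proof}
The real form $\subs\cap\gz$ of $\subs$ carries the invariant inner product $-B$, so it is isomorphic to $\su(2)$. The standard basis of $\su(2)$ satisfies $[z_{1},z_{2}]=z_{3}$, its cyclic permutations, and $\tr z_{k}z_{l}=-\tfrac{1}{2}\delta_{kl}$. As the index is $1$, $H(z_{k},z_{l})=\hv\delta_{kl}$. Let $\xi,\eta\in\com^{3}$ be the coordinates of $x,y$ in this basis. Then $\xi\cdot\bar{\eta}=0$, and Lagrange's identity gives
\begin{align*}
\hv\norm{[x,y]}^{2}=(\hv)^{2}|\xi\times\eta|^{2}=(\hv)^{2}|\xi|^{2}|\eta|^{2}=\norm{x}^{2}\norm{y}^{2}.&\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:real}
Let $a,b\in\gz$ be nonzero, with $b\in E(a)$. Then $\spn\{a,b,[a,b]\}$ is a $\tau$-stable subalgebra isomorphic to $\sll(2,\com)$, has Dynkin index $1$, and contains $E(a)$ and $E(b)$.
\end{lemma}

\begin{proof}
Choose $\tz$ to contain $a$. By the Cauchy--Schwarz inequality and \eqref{eq:hv}, each root $\alpha$ satisfies
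\begin{align*}
|\alpha(a)|^{2}\leq\ip{\alpha,\alpha}\norm{a}^{2}\leq\norm{a}^{2}/\hv,
\end{align*}
with equality throughout exactly when $\alpha$ is long and $a\in\com\alpha^{\vee}$. By \ref{R1}, $E(a)$ is the sum of the root spaces for which this happens, and it happens for at most one pair $\pm\alpha$. Since $E(a)\neq0$, there is such a pair, and $E(a)=\g_{\alpha}\oplus\g_{-\alpha}$. Because $\tau b=b$, there is $0\neq e\in\g_{\alpha}$ with $b=e+\tau e$, and then $[a,b]=\alpha(a)(e-\tau e)$ with $\alpha(a)\neq0$. Thus $\spn\{a,b,[a,b]\}=\subs_{\alpha}\supset E(a)$. By \eqref{eq:Esym} the roles of $a$ and $b$ can be exchanged, so the same span contains $E(b)$.
\end{proof}

\section{The Casimir operator and the proof of Theorem \ref{thm:A}}\label{sec:proof}

Extend $H$ to $\g\otimes\g$ by $H(p\otimes q,r\otimes s):=H(p,r)H(q,s)$, and define
\begin{align*}
\Omega:=-\sum_{k}\ad(u_{k})\otimes\ad(u_{k}).
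\end{align*}
This operator is Hermitian because each $\ad(u_{k})$ is skew-Hermitian.

\begin{lemma}\label{lem:casimir}
Every $T\in\g\otimes\g$ satisfies $H(\Omega T,T)\leq\norm{T}^{2}/\hv$.
\end{lemma}

\begin{proof}
The adjoint module has highest weight $\theta$. Expanding $-\sum_{k}(\ad(u_{k})\otimes1+1\otimes\ad(u_{k}))^{2}$ therefore shows that the Casimir element acts on $\g\otimes\g$ as $2c(\theta)+2\Omega$. If $\lambda$ is the highest weight of an irreducible summand of $\g\otimes\g$, then $2\theta-\lambda$ is a (possibly empty) sum of positive roots and $2\theta+\lambda+2\delta$ is dominant, so
\begin{align*}
c(2\theta)-c(\lambda)=\ip{2\theta-\lambda,\,2\theta+\lambda+2\delta}\geq0.
\end{align*}
Hence no eigenvalue of $\Omega$ exceeds $\tfrac{1}{2}c(2\theta)-c(\theta)=\ip{\theta,\theta}=1/\hv$.
\end{proof}

\begin{lemma}\label{lem:key}
The inequality \eqref{eq:key} holds for all $x,y\in\g$.
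\end{lemma}

\begin{proof}
The invariance of $B$ gives $H([u_{k},p],r)=-B(u_{k},[p,\tau r])$, and $\sum_{k}B(u_{k},v)B(u_{k},w)=-B(v,w)$ for $v,w\in\g$. Consequently
\begin{align}\label{eq:coeff}
H\big(\Omega(p\otimes q),r\otimes s\big)=B([p,\tau r],[q,\tau s]),\qquad p,q,r,s\in\g.
\end{align}
For $T:=x\otimes\tau y+\tau y\otimes x$ there result
\begin{align*}
\tfrac{1}{2}\norm{T}^{2}&=\norm{x}^{2}\norm{y}^{2}+|B(x,y)|^{2},\\
\tfrac{1}{2}H(\Omega T,T)&=B([x,\tau x],[\tau y,y])+B([x,y],[\tau y,\tau x]).
\end{align*}
The last term is $\norm{[x,y]}^{2}$. By invariance and the Jacobi identity, the term before it is
\begin{align*}
B(x,[\tau x,[\tau y,y]])&=B(x,[[\tau x,\tau y],y])+B(x,[\tau y,[\tau x,y]])\\
&=-B([x,y],\tau[x,y])+B([x,\tau y],\tau[x,\tau y])\\
&=\norm{[x,y]}^{2}-\norm{[x,\tau y]}^{2}.
\end{align*}
So $\tfrac{1}{2}H(\Omega T,T)=2\norm{[x,y]}^{2}-\norm{[x,\tau y]}^{2}$, and \eqref{eq:key} is Lemma \ref{lem:casimir} for this $T$.
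\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{The inequality.} Write $v,w$ for the given pair. They can be assumed to span a complex $2$-plane $\sigma$, since otherwise $[v,w]=0$. Let $x$ maximize $\re B(x,x)$ among the unit vectors of $\sigma$, and complete it to an $H$-orthonormal basis $x,y$ of $\sigma$. For $|\zeta|=1$, differentiating at $t=0$ along the curve of unit vectors $x\cos t+\zeta y\sin t$ gives $\re(\zeta B(x,y))=0$. Hence $B(x,y)=0$, and also $B(x,\tau y)=-H(x,y)=0$.

Put $P:=\hv\norm{[x,y]}^{2}$ and $P':=\hv\norm{[x,\tau y]}^{2}$. Lemma \ref{lem:key}, applied to $(x,y)$ and to $(x,\tau y)$, gives
\begin{align}\label{eq:two}
2P-P'\leq1,\qquad 2P'-P\leq1.
\end{align}
Twice the first inequality plus the second is $3P\leq3$. Now $[v,w]=d\,[x,y]$, where $d$ is the determinant of $v,w$ in the basis $x,y$, and $|d|^{2}$ is the Gram determinant of $v,w$. Therefore
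\begin{align}\label{eq:gram}
\hv\norm{[v,w]}^{2}=P\,\big(\norm{v}^{2}\norm{w}^{2}-|H(v,w)|^{2}\big)\leq\norm{v}^{2}\norm{w}^{2},
\end{align}
which is \eqref{eq:main}.

\emph{The equality case.} By Lemma \ref{lem:sl2}, the pairs described in the theorem give equality. Such pairs exist in $\subs_{\theta}$, so the constant is optimal.

Conversely, let nonzero $v,w$ give equality. They do not commute, so they span a plane; let $x,y$ be its basis chosen above. By \eqref{eq:gram}, $H(v,w)=0$ and $P=1$, and then \eqref{eq:two} forces $P'=1$. Thus $y$ and $\tau y$ lie in $E(x)$, and by \eqref{eq:Esym} they also lie in $E(\tau x)$.

By \eqref{eq:main}, each set $E(p)$ consists of the null vectors of a positive semidefinite Hermitian form, so it is a complex subspace. The symmetric relation $q\in E(p)$ is therefore preserved under linear combinations in either variable, and so
\begin{align*}
q\in E(p)\qquad\text{for all } p\in\spn\{x,\tau x\}\text{ and } q\in\spn\{y,\tau y\}.
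\end{align*}
These two spans are nonzero and $\tau$-stable, so they contain nonzero elements $a$ and $b$ of $\gz$, respectively. Then $b\in E(a)$, $x\in E(b)$, and $y\in E(a)$. The subalgebra given by Lemma \ref{lem:real} contains $x$ and $y$, and hence contains $v$ and $w$.
\end{proof}

\begin{example}
The term $|B(x,y)|^{2}$ in \eqref{eq:key} cannot be omitted, which is why the basis of $\sigma$ has to be adapted to $B$. In $\sll(2,\com)$, with $\tau X=-X^{\dagger}$ and $\hv=2$, take $x=E_{12}$ and $y=E_{21}$. Then $\norm{x}^{2}=\norm{y}^{2}=B(x,y)=4$, $\norm{[x,y]}^{2}=8$, and $[x,\tau y]=0$, so both sides of \eqref{eq:key} equal $16$.
\end{example}

\section{Comass, representations, and curvature}\label{sec:applications}

\subsection{The Cartan $3$-form and representations}
The two reformulations of Theorem \ref{thm:A} given in \cite[Theorems 1.3 and 1.4]{Fox} follow as they do there. The Dynkin index $\ell_{\rho}$ of a nontrivial representation $\rho$ of $\g$ is defined by $\tr\rho(x)\rho(y)=\ell_{\rho}B(x,y)/(2\hv)$.

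\begin{corollary}\label{cor:reform}
\leavevmode
\begin{enumerate}[label=(\arabic*), ref=(\arabic*)]
\item\label{cor1} The maximum of $|B([x,y],z)|$ over unit vectors is $(\hv)^{-1/2}$, whether these range over $\g$ or over $\gz$.
\item\label{cor2} Let $\rho$ be a nontrivial finite-dimensional representation in which $\gz$ acts by skew-Hermitian operators. Then $\fnorm{[X,Y]}^{2}\leq(2/\ell_{\rho})\fnorm{X}^{2}\fnorm{Y}^{2}$ on $\rho(\g)$, with equality exactly for the images of the pairs giving equality in \eqref{eq:main}.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $B([x,y],z)=-H([x,y],\tau z)$, its largest modulus for $\norm{z}=1$ is $\norm{[x,y]}$, attained at some $z\in\gz$ if $x,y\in\gz$. So \ref{cor1} follows from \eqref{eq:main} and from Lemma \ref{lem:sl2} applied to an orthonormal pair in $\subs_{\theta}\cap\gz$. For \ref{cor2}, $\rho(x)^{\dagger}=-\rho(\tau x)$ gives $\fnorm{\rho(x)}^{2}=\ell_{\rho}\norm{x}^{2}/(2\hv)$, and it remains to substitute this in Theorem \ref{thm:A}.
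\end{proof}

The standard representation of $\sll(n,\com)$ has index $1$. Removing the trace from a matrix does not change its commutators or increase its norm, so Corollary \ref{cor:reform}\ref{cor2} contains the B\"ottcher--Wenzel inequality.

\subsection{Complex sectional curvature of symmetric spaces}
Let $U/K$ be as in Theorem \ref{thm:B}, let $\gz=\kz\oplus\p_{0}$ be the Cartan decomposition of the Lie algebra of $U$, and put $\p:=\p_{0}\otimes\com$. The curvature tensor is $R(X,Y)Z=-[[X,Y],Z]$ \cite[Chapter IV, Theorem 4.2]{Helgason}. The complex sectional curvature of a plane in $\p$ with $H$-orthonormal basis $x,y$ is therefore
\begin{align*}
-B(R(x,y)\tau y,\tau x)=\norm{[x,y]}^{2}.
\end{align*}
The ordinary sectional curvatures are its values on $\tau$-stable planes. Lengths of weights of $\kz$ are measured using the restriction of $-B$ to $\kz$. With this inner product \ref{R3} holds for unitary $\kz$-modules, as is seen by treating the center and each simple ideal of $\kz$ separately.

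\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $m$ be the greatest squared length of a weight of $\kz$ on $\p$. It is positive because $\kz$ acts nontrivially. Define $\Omega$ on $\p\otimes\p$ as in Section \ref{sec:proof}, with $\{u_{k}\}$ now an orthonormal basis of $\kz$. Split $\p$ into mutually orthogonal irreducible $\kz$-modules. On the tensor product of two summands with highest weights $\mu$ and $\nu$, the proof of Lemma \ref{lem:casimir}, with $\mu+\nu$ in place of $2\theta$, bounds the eigenvalues of $\Omega$ above by
\begin{align*}
\tfrac{1}{2}\big(c(\mu+\nu)-c(\mu)-c(\nu)\big)=\ip{\mu,\nu}\leq m.
\end{align*}
Because $[\p,\p]\subset\kz\otimes\com$, \eqref{eq:coeff} remains true for arguments in $\p$. Hence \eqref{eq:key} holds on $\p$ with $m$ in place of $1/\hv$, and the first part of the proof of Theorem \ref{thm:A} shows that every complex sectional curvature is at most $m$.

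Let $e\in\p$ be a unit vector of weight $\mu$, where $\ip{\mu,\mu}=m$. Then $\tau e$ has weight $-\mu\neq\mu$, so $e,\tau e$ is an orthonormal basis of a $\tau$-stable plane. For $t$ in the maximal abelian subalgebra of $\kz$ that defines the weights,
\begin{align*}
H([e,\tau e],t)=-B([t,e],\tau e)=\mu(t).
\end{align*}
Maximizing the modulus over unit $t$ gives $\norm{[e,\tau e]}^{2}\geq m$. Thus the bound $m$ is attained by the sectional curvature of a real plane.
\end{proof}

\end{document}
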